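# Gaussian tails of the velocity distribution in forced turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a large-scale Gaussian force cannot produce a single-point velocity distribution with faster-than-Gaussian tails. This holds for the Navier–Stokes equation in a periodic box, in two and three dimensions and at every viscosity. The force may be any homogeneous one acting on finitely many Fourier modes, white or exponentially correlated in time. The instanton laws $\ln\mathcal P\propto-v^3$ and $\ln\mathcal P\propto-v^4$ therefore fail in this setting. The correct exponent is exactly 2 in two dimensions, and in three dimensions for a probe of finite size. For white forcing we find the exact decay rate of the energy distribution, which equals that of the linear Stokes equation. We also exclude the cubic law by a bound uniform in the viscosity.

---

The velocity at a point of a turbulent flow is nearly Gaussian, with tails that fall somewhat below the Gaussian curve in the range reached by simulations [1]. Falkovich and Lebedev [2] predicted, from the scaling of the instanton equations, that a Gaussian force with correlation time $\tau$ gives the far tails

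$$
\ln\mathcal P(v)\propto -v^3\quad(\tau=0),\qquad \ln\mathcal P(v)\propto -v^4\quad(\tau>0). \tag{1}
$$

They assumed that the instanton exists and that the tail is independent of the viscosity. Later rigorous work has given exponential moments and vorticity bounds in two dimensions [3], and large deviations in the different limit of weak noise [4]. For Galerkin truncations, the stationary density has a Gaussian upper bound and a lower bound on compact sets [5]. If only the lowest shell is forced in two dimensions, there is no turbulence and the statistics are exactly Gaussian; forcing a higher shell can destabilize that state [6]. None of these results decides (1) for a general large-scale force. We do so here, giving first the physical picture and then the proofs.

Behind (1) is the idea that a motion with velocity $v$ and size $L$ lives for a time $L/v$. However, a homogeneous force consists of transverse plane waves, and on a single such wave the nonlinearity vanishes. The wave can be pumped for a whole viscous time, at a Gaussian cost $\exp(-Cv^2)$. Energy bursts caused by laminarization have been seen in simulations of channel flow [7].

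The difficulty is that the wave is generally unstable, with growth rate of order $v/L$, and its unstable modes need not be forced. Keeping the rest of the noise exponentially small would be far too costly. We show instead that the noise can act by chance as a feedback that holds the instability down, and that this costs only a factor $\exp[-o(v^2)]$.

We work in a periodic box of side $2\pi$ in dimension $d=2$ or $3$, with real solenoidal fields of zero mean. The norm $\|\cdot\|$ and the product $(\cdot,\cdot)$ are those of $L^2$ with the volume normalized to one, and $\|\cdot\|_s$ is the $H^s$ norm. The equations are

$$
\partial_tu=\nu\Delta u-B(u,u)+f,\qquad \tau\,df=-f\,dt+dW, \tag{2}
$$

where $B(u,w)$ is the solenoidal part of $u\cdot\nabla w$. For $\tau=0$ the force is the white noise $dW/dt$.

The Wiener process $W\neq0$ has independent standard components along linearly independent trigonometric polynomials $e_1,\dots,e_m$. These span a space $F$ with largest wave number $K$. The only further assumption is homogeneity: the covariance $Q=\sum e_i\otimes e_i$ commutes with translations. Then $F$ has an orthonormal basis of plane waves

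$$
e=\sqrt2\,{\rm Re}\,(a\,e^{ik\cdot r}),\qquad a\in\mathbb C^d,\quad |a|=1,\quad a\cdot k=0,
$$

with $Qe=qe$ and $q>0$. Without the nonlinearity, the amplitude of $e$ would have the variance

$$
\sigma_e^2=\frac{q}{2\nu k^2(1+\nu k^2\tau)} . \tag{3}
$$

We put $\sigma=\max_e\sigma_e$.

By a stationary state we mean a weak solution of Leray type, jointly stationary with the force, such that $\langle\|u\|^2\rangle<\infty$ and the future increments of $W$ are independent of the past. For each $t_0$ it obeys, almost surely and for all $t>t_0$,

$$
\|u(t)\|^2+2\nu\int_{t_0}^t\|\nabla u\|^2dt'\le\|u(t_0)\|^2+2\int_{t_0}^t(u,f)\,dt'. \tag{4}
$$

For $\tau=0$ the last term means $2\int(u,dW)+(t-t_0)\,{\rm tr}\,Q$. Such states are obtained as limits of regularized ones [8]. We assume neither uniqueness nor, for $d=3$, smoothness.

We shall use the standard weak–strong estimate, which follows from (4) because the noise cancels in the difference of two solutions. If $\tilde u$ is an adapted, spatially smooth solution with force $f+f_1$, then

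$$
\|u-\tilde u\|(t)\le \exp\Big(\int_0^t\|\nabla\tilde u\|_\infty dt'\Big)\Big[e^{-\nu t}\|u-\tilde u\|(0)+\int_0^te^{-\nu(t-t')}\|f_1\|\,dt'\Big]. \tag{5}
$$

Our main result is the following. *For every $\nu>0$ and $\tau\ge0$, every stationary state, and every wave $e$ as above,*

$$
\liminf_{R\to\infty}R^{-2}\ln\mathbb P\{\|u-Re\|\le1\}\ge-\frac1{2\sigma_e^2}. \tag{6}
$$

Let $\mathcal P(v)=\mathbb P\{|u(r)|>v\}$, with $r$ uniform in the box. In a homogeneous state, $r$ may be any fixed point. On the event in (6), Chebyshev's inequality gives $|u-Re|\le\sqrt R$ outside a set of volume $1/R$. Moreover, $|e|$ is as close to $\|e\|_\infty\ge1$ as we wish on a set of positive volume. Hence

$$
\liminf_{v\to\infty}v^{-2}\ln\mathcal P(v)\ge-\min_e\frac1{2\sigma_e^2\|e\|_\infty^2}\ge-\frac1{2\sigma^2}, \tag{7}
$$

which excludes both laws (1).

We prove three further statements. *First, for $d=2$ there are $C,c>0$ such that, for large $v$,*

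$$
e^{-Cv^2}\le\mathcal P(v)\le e^{-cv^2}. \tag{8}
$$

*For $d=3$ the same holds for the probe signal $\chi*u$, where $\chi\in L^2$ is any kernel with $\hat\chi(k)\ne0$ at some forced $k$.*

*Second, for $\tau=0$ and $d=2,3$,*

$$
\lim_{R\to\infty}R^{-2}\ln\mathbb P\{\|u\|>R\}=-\frac1{2\sigma^2}. \tag{9}
$$

*This also holds for $\tau>0$ if the largest eigenvalue of $Q$ occurs at $|k|=1$.*

*Third, for $\tau=0$ there is a constant $C$, depending only on $Q$, such that for all $\nu\le1$*

$$
\mathcal P(v)\ge\exp(-Cv^3/\ln v)\quad\text{when}\quad v\ge C(1+v_{\rm rms}^2),\qquad v_{\rm rms}^2=\langle\|u\|^2\rangle . \tag{10}
$$

Thus the cubic law also fails if one first lets $\nu\to0$ with $v_{\rm rms}$ bounded.

We begin with (10), where the wave is simply pumped before the instability has time to act. Put $T=c\ln v/v$ and $A=4vt/T$, and write

$$
W=\tilde W+e\int_0^t(\dot A+\nu k^2A)\,dt'.
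$$

By the Cameron–Martin inequality for symmetric sets, the event $\sup_{t\le T}\|\tilde W\|\le1$ has probability at least $\exp(-Cv^2/T)$. The independent event $\|u(0)\|\le2v_{\rm rms}$ has probability at least $3/4$.

The field $\tilde u=Ae+\tilde W$ solves (2) with the extra force $f_1=B(\tilde u,\tilde u)-\nu\Delta\tilde W$. Since $B(e,e)=0$, both $\|f_1\|$ and $\|\nabla\tilde u\|_\infty$ are $O(v)$. For small $c$, (5) gives

$$
\|u(T)-4ve\|\le1+v^{1/4}(2v^{1/2}+C\ln v)=o(v).
$$

So $|u(T)|>v$ on a fixed fraction of the box, which proves (10).

To prove (6) we must keep the wave for a time $T$ independent of $R$. Fix $T$ and $e$. From now on, constants may depend on $\nu,\tau,Q,T$ but not on $R$, which is taken large. We use a cutoff $N$, a time step $h$ dividing $T$, and two small parameters:

$$
N=R^{0.51},\qquad h\asymp R^{-1.95},\qquad \delta=hRN\asymp R^{-0.44},\qquad \varepsilon=\sqrt h/R . \tag{11}
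$$

Let $x=u$ if $\tau=0$. If $\tau>0$, let $x=(u,f)$, with $\|x\|^2=\|u\|^2+(\tau/\nu)\|f\|^2$. Then (2) becomes

$$
dx=X(x)\,dt+\iota\,dW,\qquad X(x)=\mathcal Ax-B(u,u),\qquad(\mathcal Ax,x)\le-\gamma\|x\|^2, \tag{12}
$$

with $\gamma>0$. For $\tau=0$, $\mathcal A=\nu\Delta$ and $\iota a=a$. For $\tau>0$, $\mathcal Ax=(\nu\Delta u+f,-f/\tau)$ and $\iota a=(0,a/\tau)$. Until the final comparison, $x$ denotes the solution that starts from $x(0)=0$.

The proof has six steps. The first four show that, at a polynomial cost per time step, the noise can be made to act as a small prescribed control. The fifth constructs the feedback, and the sixth collects the probabilities.

The first step identifies the directions in which the noise can act, by the saturation argument of [9]. Let $F_0=F$, and let $F_{j+1}$ be spanned by $F_j$ and the fields $B(a,a')+B(a',a)$ with $a,a'\in F_j$. Let $H_*$ be the closure of $\bigcup F_j$. These spaces are translation invariant, so they are preserved by the projection $P_N$ onto wave numbers at most $N$.

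Put $\mathcal H_N=P_NH_*$, multiplied by $F$ if $\tau>0$. The truncated field $X_N=P_NX$ maps $\mathcal H_N$ to itself. Galerkin approximations converge to smooth solutions, so our solution has $u\in H_*$ while it is smooth.

Introduce noncommuting letters $z_0,\dots,z_m$. Substituting vector fields for them turns a Lie polynomial into a vector field, with $[V,V']=DV'\,V-DV\,V'$. For $a,a'\in F_j$, regarded as constant fields in the velocity directions, and for large $N$,

$$
[a,[a',X_N]]=-B(a,a')-B(a',a).
$$

If $\tau>0$, we also have $\tau[\iota a,X_N]+\iota a=(a,0)$ for $a\in F$. Since $P_KH_*$ is finite dimensional, it lies in some $F_j$.

Hence there is a linear map $\xi\mapsto\ell_\xi$, from $\mathcal H_K$ to Lie polynomials of some degree at most $n_0$, such that

$$
\ell_\xi(X_N+b\,\iota e,\ \iota e_1,\dots,\iota e_m)\equiv\xi
$$

for every constant $b$ and all large $N$. Every term of $\ell_\xi$ contains a noise letter $z_i$, $i\ge1$. We fix $M=2n_0+10$, and then $n\ge n_0$ such that $\delta^{n+1}\le R^{-M-2}$ for large $R$.

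The second step finds a behavior of the noise that has no preferred position in space, up to order $n$. Discard all words longer than $n$, and let $\mathfrak g$ be the nilpotent Lie algebra generated by the letters. For standard Brownian motions $\beta^1,\dots,\beta^m$ and $\beta^0=t$, define $S_t\in\exp\mathfrak g$ by

$$
dS=S\circ\sum_{i=0}^m z_i\,d\beta^i,\qquad S_0=1.
$$

The coefficients of $S_t$ are the iterated Stratonovich integrals. By homogeneity, translations act on the $e_i$ by orthogonal matrices. We let them act in the same way on $z_1,\dots,z_m$, leaving $z_0$ fixed. This preserves the law of $S_t$.

*There is a translation-invariant $\lambda\in\mathfrak g$, with coefficient $1$ at $z_0$, and a constant $c>0$, such that*

$$
\mathbb P\{|\log S_1-\mu|\le\rho\}\ge c\rho^{\dim\mathfrak g} \tag{13}
$$

*whenever $\rho\le c$, $|\mu-\lambda|\le c$, and $\mu\in\mathfrak g$ has coefficient $1$ at $z_0$.*

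To see this, note that the letters generate $\mathfrak g$. By Hörmander's theorem [10], the generator $z_0+\frac12\sum_{i\ge1}z_i^2$ and its adjoint are then hypoelliptic. So the measure $\int_0^\infty{\rm Law}(S_t)\,dt$ has a smooth density away from the identity. The coefficient of $z_0$ in $\log S_t$ equals $t$, so the restriction of this density to each such slice is the density of $S_t$.

Let $\mathcal G$ be the set where $t>0$ and the density is positive. It is nonempty, and it is closed under multiplication by the Chapman–Kolmogorov equation and continuity. It is also invariant under translations and Brownian rescaling.

We now use Sussmann's symmetrization [11]. Let $\Gamma$ be the finite group of translations by vectors in $(2\pi/j_0)\mathbb Z^d$, with an integer $j_0>nK$. Elements of $\mathfrak g$ carry wave numbers at most $nK$, so invariance under $\Gamma$ implies invariance under all translations.

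Suppose that $g\in\mathcal G$ and $\log g=\lambda'+\lambda''$, where $\lambda'$ is invariant and $\lambda''$ contains only degrees $\ge j$. For $j=1$ we may take $\lambda'=0$. By the Campbell–Hausdorff formula, the product of the translates of $g$, in any order, satisfies

$$
\log\prod_{a\in\Gamma}(a\cdot g)=|\Gamma|\lambda'+\sum_{a\in\Gamma}a\cdot\lambda''+(\text{terms of degree}>j).
$$

This product belongs to $\mathcal G$ and is invariant through degree $j$. After $n$ repetitions and a rescaling to $t=1$, we have an invariant point $e^\lambda$ at which the density is positive. Continuity gives (13).

The third step converts (13) into a statement about the truncated dynamics. On a time step of length $h$, give $W$ a constant drift $be$ with $|b|\le CR$. With time rescaled to $[0,1]$, the truncated equation is

$$
dx=V_0\,dt+\sum_{i\ge1} V_i\,d\beta^i,\qquad V_0=h(X_N+b\,\iota e),\quad V_i=\sqrt h\,\iota e_i.
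$$

Define $Y=(\lambda(V)-V_0)/h$. We compare this equation with the deterministic one

$$
\dot x=X_N(x)+b\,\iota e+Y(x)+\xi,\qquad \xi\in\mathcal H_K,\quad\|\xi\|\le R^{-2n_0}, \tag{14}
$$

in which the control $\xi$ is constant during the step. Since $\lambda$ is invariant, $Y$ commutes with every translation that fixes $be$.

Let $\|x\|_{\ell^1}$ be the sum of the moduli of the Fourier coefficients. On $\mathcal H_N$ we have $c\|x\|\le\|x\|_{\ell^1}\le CN^{3/2}\|x\|$. On any complex ball $\|x\|_{\ell^1}\le CR$, the field $V_0$ is $O(R\delta)$ and the other $V_i$ are $O(R\varepsilon)$ in this norm. Consider a word with $p$ letters $z_0$ and $p'$ noise letters, acting as a differential operator on the identity map. By Cauchy's estimates the result is $O(R\delta^p\varepsilon^{p'})$, and its derivative is $O(\delta^p\varepsilon^{p'})$.

All terms of $\lambda-z_0$ have $p'\ge2$, because a single noise letter carries a nonzero wave vector. A bracket of type $(p,p')$ is a polynomial field of degree at most $1+p-p'$. So the terms with $p=0$ vanish, and those with $p=1$ are constant. Therefore, on the ball and in the $L^2$ norm,

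$$
\|Y\|\le \frac{CR\delta\varepsilon^2}{h}\le CR^{-1.44},\qquad
\|DY\|\le\frac{CN^{3/2}\delta^2\varepsilon^2}{h}\le CR^{-2.115}. \tag{15}
$$

Set $\mu=\lambda+h\,\ell_\xi(z_0/h,z_1/\sqrt h,\dots,z_m/\sqrt h)$. Then $\mu(V)$ is $h$ times the right side of (14), and $|\mu-\lambda|\le Ch^{1-n_0}\|\xi\|\to0$. Call the step *successful* if

$$
|\log S_1-\mu|\le R^{-M-2},\qquad\max_{i,\ t\le1}|\beta^i(t)|\le\sqrt R . \tag{16}
$$

The second condition fails with probability at most $Ce^{-R/2}$. By (13), success has probability at least $R^{-D}$, with a fixed $D$.

To compare the two equations on this event, replace each $V_i$, including $V_0$, by $\zeta V_i$. Since the noise is additive and $\varepsilon\sqrt R\le\delta$, Picard iteration shows that the stochastic solution is analytic and $O(R)$ for $|\zeta|\le c/\delta$. The same holds for the time-one flow of $\mu(\zeta V)$.

By the chain rule, their Taylor polynomials of degree $n$ in $\zeta$ are $S_1(\zeta V)$ and $e^\mu(\zeta V)$, applied to the identity map. This is the stochastic Taylor formula [12]. Cauchy's estimate bounds both remainders at $\zeta=1$. Thus, from a common starting point in the ball, the end points differ by at most

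$$
CR\,(|S_1-e^\mu|+\delta^{n+1})\le CR^{-M-1}. \tag{17}
$$

The fourth step removes the truncation. Let $\bar x$ solve the linear equation $\dot{\bar x}=\mathcal A\bar x+b\,\iota e$ from zero. Its velocity is $A(t)e$, and $\|\bar x\|+|\dot A|\le CR$.

*Consider a run of successful steps that begins with $u\in H_*$ and with all Sobolev norms $O(1)$. Suppose that $\|P_Nx-\bar x\|\le CR^{-0.4}$ at the start of each step. Then the solution of the full equation stays smooth, and*

$$
\|\nabla u\|_\infty\le CR,\qquad\|\nabla(1-P_N)u\|_{\ell^1}\le R^{-M-2}. \tag{18}
$$

*Moreover, each step changes $P_Nx$ as (14) does, with an error at most $R^{-M}$.*

Choose $C_0$ so that the quantity $\|\nabla u\|_{\ell^1}+\|x\|$, evaluated on $\bar x$, is at most $(C_0-1)R$. As long as this quantity is at most $C_0R$ on the solution, the usual commutator estimate for the unforced part $u^>=(1-P_K)u$ gives

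$$
\frac d{dt}\|u^>\|_s^2\le-2\nu\|u^>\|_{s+1}^2+CR\|u^>\|_s^2+CR^3\le-\nu\|u^>\|_s^2+CR^{s+3}.
$$

The second inequality uses interpolation with $\|u\|\le CR$. Hence

$$
\|(1-P_N)u\|_3\le CN^{3-s}R^{(s+3)/2}=CR^{3.03-0.01s},
$$

and a large fixed $s$ gives (18).

At the start of a step, $\|\nabla(P_Nu-Ae)\|_{\ell^1}\le CN^{5/2}R^{-0.4}=o(R)$. During the step, $\|P_NX\|_{\ell^1}\le CR^2$. So $P_Nx$ moves by at most $C(hR^2+\sqrt{hR})\le CR^{0.05}$ in $\ell^1$, and its gradient by at most $CR^{0.56}$. The level $C_0R$ is therefore never reached.

By (18), $P_Nx$ obeys the truncated equation with an extra force $O(R^{-M-1})$. The Lipschitz constant of $X_N$ on the ball is $CRN\ll1/h$. Gronwall's inequality and (17) now give the claimed error.

The fifth step chooses $\xi$ so as to stabilize the wave in (14). Let $\Pi$ be the projection onto wave vectors parallel to $k$, which is the average over translations perpendicular to $k$. Write $x=x^\parallel+w$ with $x^\parallel=\Pi x$. The velocity of $x^\parallel$ is a shear flow $U(y)=Ae+U_1$, perpendicular to $k$, where $y=k\cdot r/|k|$.

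The nonlinearity vanishes on such flows. By symmetry, $(1-\Pi)Y(x^\parallel)=0$, which is why $\lambda$ had to be invariant. Consequently

$$
\dot w=L_Uw+\xi+\varrho,\qquad L_Uw=\mathcal Aw-P_N[B(U,w)+B(w,U)], \tag{19}
$$

for any control with $\Pi\xi=0$. Here $\varrho=(1-\Pi)[Y(x)-Y(x^\parallel)-P_NB(w,w)]$.

We work under the conditions

$$
\|x^\parallel-\bar x\|\le R^{-1.4},\qquad\|w\|\le R^{-4}, \tag{20}
$$

which are verified in the last step. Since $\|B(w,w)\|\le CN^{5/2}\|w\|^2$, equations (12) and (15) give

$$
\frac d{dt}\|x^\parallel-\bar x\|\le CR^{-1.44},\qquad\|\varrho\|\le CR^{-2.115}\|w\| . \tag{21}
$$

The wave vectors of $U_1$ lie on a line, so $\|U_1\|_{C^2}\le CN^{5/2}R^{-1.4}=o(1)$. In particular, $U$ changes by $o(1)$ in $C^2$ during a step.

Let $\phi$ be the component along $k$ of the velocity of $w$. Eliminating the pressure gives the Orr–Sommerfeld identity

$$
\Delta\,\frac{k}{|k|}\cdot[B(U,w)+B(w,U)]=U\cdot\nabla\Delta\phi-U''\cdot\nabla\phi , \tag{22}
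$$

whose right side involves no other component of $w$. We therefore use the norm

$$
\|w\|_*^2=\|\Delta\phi\|^2+R^{-2}\|w\|^2.
$$

By (21), $\|\varrho\|_*\le CN^2R^{-1.115}\|w\|_*=o(1)\|w\|_*$. By (22),

$$
\begin{gathered}
\|L_Uw\|_*\le CRN\|w\|_*,\qquad \|P_KL_Uw\|_*+\|L_UP_Kw\|_*\le CR\|w\|_*,\\
\|P_K(L_U-L_{\tilde U})w\|_*\le C\|U-\tilde U\|_{C^2}\|w\|_* .
\end{gathered}\tag{23}
$$

When $P_K$ stands on the left, we have written the transport terms as divergences.

Split $w$ into $w^-=P_Kw$, which includes the force component, and $w^+=w-w^-$. Consider first the equation $\dot w^+=(1-P_K)L_Uw^+$ alone. For its component $\phi$, put

$$
\psi=(\Delta+k^2)\phi,\qquad J=(\Delta\phi,\psi)=\sum_{K<|l|\le N}l^2(l^2-k^2)|\hat\phi_l|^2 .
$$

This is the familiar conserved form of the linearized Kolmogorov flow [13]. Since $|l|>K\ge|k|$, we have $J\asymp\|\Delta\phi\|^2$.

The right side of (22) equals $U\cdot\nabla\psi-(U_1''+k^2U_1)\cdot\nabla\phi$, and its first term is orthogonal to $\psi$. In the energy balance, the only production term is $-(\phi\,U',w^+)$. Thus

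$$
\tfrac12\dot J\le-(\nu-o(1))J,\qquad\tfrac12\frac d{dt}\|w^+\|^2\le-\frac\nu2\|w^+\|^2+CR^2J .
$$

For a small fixed $\theta>0$, the norm $p_+=(J+\theta R^{-2}\|w^+\|^2)^{1/2}\asymp\|w^+\|_*$ therefore decays at least at the rate $\nu/2$. Put $p_-=\|w^-\|_*$. Restoring the other terms of (19), we get

$$
\dot p_+\le-\frac\nu3p_++CRp_- . \tag{24}
$$

Now count time from the start of the step, and choose

$$
\xi=-P_KL_{U(0)}w(0)-w^-(0)/h . \tag{25}
$$

By (23) and Gronwall's inequality, for $t\le h$,

$$
\|w(t)-w(0)\|_*\le C[\delta p_+(0)+p_-(0)].
$$

Insert this in the equation

$$
\dot w^-=-w^-(0)/h+P_K[L_{U(t)}w(t)-L_{U(0)}w(0)+\varrho].
$$

Using (23) and $R\delta\ge1$, we obtain

$$
p_-(t)\le(1-t/h)\,p_-(0)+ChR\,[\delta p_+(0)+p_-(0)] .
$$

Together with (24), this shows that the norm $\mathcal E=p_++R^{-3/4}p_-$ satisfies

$$
\mathcal E(h)\le\Big[1-h\Big(\frac\nu4-ChR^2\delta-CR^{1/4}\delta\Big)\Big]p_+(0)+ChR\,p_-(0)\le\mathcal E(0). \tag{26}
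$$

The last inequality holds because $hR^2\delta\asymp R^{-0.39}$, $R^{1/4}\delta\asymp R^{-0.19}$ and $hR\asymp R^{-0.95}$. We also record that

$$
cR^{-7/4}\|w\|\le\mathcal E\le CN^2\|w\|,\qquad \sup_{t\le h}\|w(t)\|\le CR^{7/4}\mathcal E(0),\qquad\|\xi\|\le R^2\|w(0)\| . \tag{27}
$$

The sixth step assembles the fluctuation from three consecutive periods: waiting, cleaning and pumping.

The waiting period has length $\lceil R^{1.1}\rceil$. We require that on each unit interval $W$ move by at most $R^{-0.4}$ from its value at the start of that interval. By the Brownian small-ball estimate, this has probability at least $\exp(-CR^{0.8}R^{1.1})$.

Integrating by parts on each interval and using (12), we find that the solution of the linear stochastic equation stays $O(R^{-0.4})$. The nonlinear correction $u_1$ starts from zero, and for $s\ge2$ it satisfies

$$
\frac d{dt}\|u_1\|_s^2\le-\nu\|u_1\|_s^2+C(\|u_1\|_s+R^{-0.4})^4 .
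$$

So $x=O(R^{-0.4})$ in every Sobolev norm throughout this period.

The cleaning period consists of $O(h^{-1}\ln R)$ successful steps with $b=0$ and $\xi=0$. Now $Y$ commutes with all translations, so $Y(0)=0$. By (12), (15) and the fourth step, each step multiplies $\|P_Nx\|$ by at most $e^{-\gamma h/2}$ and adds at most $R^{-M}$. The hypothesis of the fourth step persists by induction. With enough steps we end with $\|P_Nx\|\le R^{2-M}$.

The pumping period has length $T$. Let $\Phi$ be the linear response function, so that $A(t)=\int_0^t\Phi(t-t')b(t')\,dt'$ and $q\int_0^\infty\Phi^2dt=\sigma_e^2$. Take

$$
b(t)=R\,\Phi(T-t)\Big/\int_0^T\Phi^2dt',
$$

frozen at the start of each step. Then $A(T)=R+o(1)$, and

$$
\frac1{2q}\int_0^Tb^2dt=\frac{R^2}{2\sigma_T^2}+o(R^2),\qquad\sigma_T^2=q\int_0^T\Phi^2dt .
$$

We require every step to be successful for $\tilde W=W-e\int b\,dt$, with the control (25) computed from the current value of $P_Nx$.

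There are fewer than $R^2$ steps, and each adds an error at most $R^{-M}$. By (21), (26) and (27), induction over the steps gives

$$
\mathcal E\le R^{4-M},\qquad\|w\|\le R^{6-M},\qquad\|\xi\|\le R^{8-M},\qquad\|x^\parallel-\bar x\|\le CR^{-1.44}.
$$

The first bound is at the step boundaries. The others also hold along (14) within each step. Since $M=2n_0+10$, they are strictly stronger than (20), than the restriction on $\xi$ in (14), and than the hypothesis of the fourth step. So the induction closes by continuity. With (18), the final velocity is $Re+o(1)$ in $L^2$.

Under the measure for which $\tilde W$ is a Wiener process, each step succeeds with conditional probability at least $R^{-D}$. All $O(h^{-1}\ln R)$ steps therefore succeed with probability at least $\exp(-CR^{1.95}\ln^2R)$. The true measure has the relative density

$$
\exp\Big(-\frac1q\int b\,d(\tilde W,e)-\frac1{2q}\int b^2dt\Big).
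$$

The values $\beta^i(1)$ are coefficients of $\log S_1$. So, by (16), the increment of $\tilde W$ over each step is $O(\sqrt h)$, and the first integral is $O(R/\sqrt h)=O(R^{1.975})$. The whole event, including the waiting period, thus has probability at least

$$
\exp\big[-R^2/2\sigma_T^2-o(R^2)\big].
$$

This event depends only on the increments of $W$ after $t=0$. Independently of it, a stationary state has $\|x(0)\|\le C$ with probability at least $1/2$. We compare the two solutions by (5), taking as $\tilde u$ the one just constructed. Their forces differ by $e^{-t/\tau}f(0)$ if $\tau>0$, and agree if $\tau=0$.

Over the three periods, $\int\|\nabla\tilde u\|_\infty dt\le CR\ln R$, while the elapsed time exceeds $R^{1.1}$. The final velocities therefore differ by at most $C\exp(CR\ln R-cR^{1.1})\to0$. Stationarity gives (6) with $\sigma_T$ in place of $\sigma_e$. Letting $T\to\infty$ completes the proof of (6).

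It remains to prove the upper bounds in (8) and (9), which use standard energy methods. For $\tau=0$, (3) gives $(Qu,u)\le2\nu\sigma^2\|\nabla u\|^2$. Let $0<\eta<1/2\sigma^2$ and $\alpha=2\nu(1-2\eta\sigma^2)$. By (4) and $\|\nabla u\|\ge\|u\|$,

$$
\eta\Big[\|u(0)\|^2-\|u(-t)\|^2+\alpha\int_{-t}^0\|u\|^2dt'-t\,{\rm tr}\,Q\Big]
\le2\eta\int_{-t}^0(u,dW)-2\eta^2\int_{-t}^0(Qu,u)\,dt' .
$$

The exponential of the right side has mean at most one. Average the left side over $t>0$ with the weight $\alpha e^{-\alpha t}$. Its two middle terms cancel, and Jensen's inequality gives

$$
\big\langle e^{\eta\|u\|^2}\big\rangle\le e^{\eta\,{\rm tr}\,Q/\alpha}. \tag{28}
$$

Together with (6), this proves (9) for $\tau=0$.

For $\tau>0$, (5) with $\tilde u=0$ gives $\|u(0)\|\le\int_{-\infty}^0e^{\nu t}\|f\|\,dt$. This integral is the supremum of the centered Gaussian variables $\int e^{\nu t}(a(t),f(t))\,dt$ over deterministic $a$ with $\|a(t)\|\le1$. Their variances are at most $\bar\sigma^2=q_{\max}/[2\nu(1+\nu\tau)]$. Gaussian concentration gives

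$$
\ln\mathbb P\{\|u\|>R\}\le-R^2/2\bar\sigma^2+O(R).
$$

If $q_{\max}$ occurs at $|k|=1$, then $\bar\sigma=\sigma$, which proves the rest of (9).

For a probe, $\|\chi*u\|_\infty\le\|\chi\|\,\|u\|$. This gives the upper bound in (8). Applied to $u-Re$ on the event in (6), it also gives the lower bound, since $\chi*e\ne0$.

For $d=2$ the solution is smooth, and its vorticity $\omega$ satisfies $\|u\|_\infty\le C\|\omega\|_{L^4}$. Advection conserves $\int\omega^4$. Since $\omega$ has zero mean, $\int\omega^2|\nabla\omega|^2\ge c\int\omega^4$; otherwise a normalized sequence $\omega|\omega|$ would converge in $L^2$ to a nonzero constant.

For $\tau>0$ it follows that $\|\omega(0)\|_{L^4}\le C\int_{-\infty}^0e^{ct}\|f\|\,dt$, which has a Gaussian tail. For $\tau=0$, Itô's formula shows that $\Theta=(1+\int\omega^4)^{1/2}$ has drift at most $C-c\Theta$, and quadratic variation growing at a rate at most $C\Theta$. For small $\eta$, the drift of $e^{\eta\Theta}$ is then at most $C-e^{\eta\Theta}$. Stationarity gives $\langle e^{\eta\Theta}\rangle\le C$. With (7), this completes the proof of (8).

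We close with the scope of these results. Statements (6)–(10) require no hypothesis on instantons, regularity or ergodicity. They do use a periodic box and a homogeneous Gaussian force on finitely many modes. We make no claim for unbounded space, or for the Burgers equation [14], where the forced waves steepen.

For the unsmoothed velocity in three dimensions we have proved only the lower bound (7). The true tail there may be heavier, since smooth forces can produce unbounded velocities [15]. Finally, we have not estimated the velocity at which the Gaussian asymptotics sets in, so the results are compatible with the sub-Gaussian behavior seen at a few standard deviations [1]. They show that an exponent greater than 2 cannot persist into the far tail.
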